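# Exact Scaling of the Crossover from Scale-Free to Spatial Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rigorously Barthélemy's growing network, in which a new node makes $m$ links and chooses a target of degree $k$ at distance $r$ with weight $(k+\delta)e^{-r/r_c}$. Let $n$ be the density of nodes in units of the interaction range. In every dimension and for every $\delta>-m$, we bound the degree distribution from both sides, uniformly in the density and in the system size. It has three regimes: a power law, a compressed exponential and an exponential. We prove that the conjectured scaling function exists and that the cut-off is $k_c\sim n^\beta$ with $\beta=m/(2m+\delta)$. For the original parameters this gives $\beta=3/7$, in place of the fitted value $0.13$. We also prove that the clustering coefficient and the assortativity become functions of $n$ alone in large systems. Finally, the diameter is $O(\log N)$ for every interaction range and every arrangement of the $N$ nodes, which excludes the proposed regime $\ell\sim N^\alpha$.

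---

A node joining a real network gains from linking to a hub and pays for the length of the link. Barthélemy [1] modeled this competition by multiplying preferential attachment [2] by an exponential of the distance. From simulations he proposed that, for a short range $r_c$, the control parameter is the number $n$ of nodes within range. He also proposed that the cumulative degree distribution has the form $k^{1-\gamma}f(k/n^\beta)$, with $\gamma=3$ and $\beta\simeq0.13$, and that at low density the mean shortest path grows as $N^\alpha$, with $\alpha\simeq0.31$. This picture is the one presented in later reviews [3].

Analytical work has concentrated on the two ends of the crossover. For a fixed kernel and $N\to\infty$, Jordan [4] proved convergence to the degree law of the non-spatial model; Ref. [5] gives a continuum treatment. Shrinking ranges were studied in Ref. [6] for a rule modified by self-loops. Li and Peng [7] removed this modification for a sharp interaction radius, $\delta>0$, and $n$ above a high power of $\log N$. Their error term is $n^{-\mu}$ with $\mu<1$, which exceeds the fraction $1/n$ of nodes that reach the cut-off. Feng and Li [8] studied the maximum degree and the diameter of the sharp-radius model. At the other end, the on-line nearest-neighbor tree has exponential degree tails and logarithmic diameter [9,10]. Without space, the finite-size cut-off is known from rate equations [11]. To our knowledge, the scaling forms of Ref. [1] have been neither proved nor disproved.

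In this Letter we treat the whole crossover. The main tool is a local entropy inequality, which controls the network near a given point without any condition relating the density to the size of the system.

We set $r_c=1$ and work on a $d$-dimensional torus of side $L=1/\eta\ge1$. Nodes are born as a Poisson process of unit rate per unit volume, and growth stops at time $n$. The mean number of nodes is $N=nL^d\ge1$; a fixed number of nodes is treated after the proof of Theorem 1. Our $n=N\eta^d$ is that of Ref. [1] divided by the volume of the unit ball.

The first $m+1$ nodes are joined to one another. Each later node, born at $y$, draws $m$ distinct targets in succession. A draw selects a node $v$ not yet drawn, of position $x_v$ and degree $k_v$, with probability proportional to
$$w_v\,e^{-|y-x_v|},\qquad w_v=k_v+\delta,\qquad \delta>-m .$$
We write
$$a=m+\delta,\qquad \sigma=2m+\delta,\qquad \beta=m/\sigma ,$$
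and put $w_v=a$ until the initial clique is complete. Ref. [1] has $m=3$ and $\delta=1$.

Below, $t_v$ is the birth time of $v$, $W_t(\cdot)$ is the total weight of a region at time $t$, and $B$ is the unit cube centered at the origin. Positive constants $c,C,K$ may change from line to line. Unless stated otherwise they depend only on $d,m,\delta$.

***Probability distribution.*** Let $F(k)$ be the mean number of nodes of degree at least $k>m$, divided by $N$. Define
$$\zeta=\frac{k}{n^\beta},\qquad \Psi=\min\{k,\ \zeta^{1/(1-\beta)}\},\qquad F_0(k)=\frac{\Gamma(a+1/\beta)\,\Gamma(k+\delta)}{\Gamma(a)\,\Gamma(k+\delta+1/\beta)} .$$

**Theorem 1.**

(a) *For all $n$ and $L$,*
$$c\,k^{-1/\beta}e^{-C\Psi}\le F(k)\le C\,k^{-1/\beta}e^{-c\Psi}. \tag{1}$$
*The upper bound holds for all $k>m$, and the lower bound for $m<k\le c\max(n,\log N)$.*

(b) *As $\zeta\to0$, $F(k)/F_0(k)\to1$ uniformly in $k$ and $L$.*

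(c) *There is a function $f$, continuous outside a countable set, such that*
$$k^{1/\beta}F(k)\to f(\zeta_0)$$
*when $n\to\infty$ and $\eta\to0$, at any relative rate, and $\zeta$ tends to a continuity point $\zeta_0>0$. It satisfies $f(0^+)=\Gamma(a+1/\beta)/\Gamma(a)$ and*
$$c\,e^{-C\zeta^{1/(1-\beta)}}\le f(\zeta)\le C\,e^{-c\zeta^{1/(1-\beta)}} .$$

For the parameters of Ref. [1], the distribution is thus a power law with $\gamma=1+1/\beta=10/3$ up to $k_c\sim n^{3/7}$. Between $k_c$ and $n$ it is damped by $\exp[-\Theta((k/k_c)^{7/4})]$, and beyond $n$ it is exponential. The first two regimes have the exponents found in Ref. [11] for a non-spatial network, with $n$ in the role of its size. The data in Fig. 1 of Ref. [1] have $n\le2.5$, so the fitted value $0.13$ comes from outside the scaling regime.

The proof rests on three lemmas. They control the sparse early stage, the later growth, and the dependence on $L$.

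**Lemma 1.** *Let $tL^d\ge1$, and let $B_b$ be the centered cube of side $b=\max(1,t^{-1/d})$. For $k\ge K(1+t)$,*
$$P\big(W_t(B_b)\ge k\big)\le Ce^{-ck}.$$

*Proof.* Put $r_0=2\sqrt d\,b$. Call a node at distance $r$ from the origin *near* if $r\le r_0$, and *far* otherwise. Call a far node *isolated* if it has fewer than $m$ predecessors within distance $r/2$. The number $I_0$ of near nodes is Poisson with mean at most $C(1+t)$.

Cover each nonempty shell $2^jr_0<r\le2^{j+1}r_0$ by at most $C$ balls of radius $2^jr_0/4$ centered in the shell. These balls are disjoint from $B_b$ and have volume at least $c2^{jd}b^d$. An isolated node of the shell must be among the first $m$ nodes born in its ball. The first birth in $B_b$ precedes the $m$th birth in a given ball with probability at most $C2^{-jd}$. Hence the number $I_1$ of isolated nodes born after the first birth in $B_b$ satisfies $P(I_1>Cj)\le C2^{-jd}$.

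Let $I_2=\sum_{t_v\le t}e^{-|x_v|/8}$, so that $Ee^{I_2}\le e^{Ct}$. For small $\varepsilon$ and large $K$, we therefore have $I_0,I_1,I_2\le\varepsilon k$ except with probability $Ce^{-ck}$. Condition on positions and birth times with this property.

Tile the torus by cubes of side between $1/2$ and $1$. Consider a far, non-isolated node which is the $l$th born in its tile. At each of its draws, the available terms $w_ve^{-|y-x_v|}$ add up to at least
$$a\max\{e^{-r/2},\,c(l-m)\}\ge c\,l\,e^{-r/2}.$$
Its distance to $B_b$ is at least $3r/4$. So while $W(B_b)<k$, it links to $B_b$ with probability at most
$$\min(1,\,Cke^{-r/4}/l)\le C(k/l)^{1/2}e^{-r/8}.$$
Sum over $l$ and apply Cauchy–Schwarz to the sum over tiles. These bounds add up to at most $C\sqrt{kI_2}\le C\sqrt\varepsilon\,k$.

Near and isolated nodes add at most $2\sigma\varepsilon k\le k/2$ to $W(B_b)$. To reach $k$, at least $k/2m$ other nodes must link to $B_b$. By the exponential Markov inequality this has probability at most $\exp(C\sqrt\varepsilon\,k-k/2m)$. ∎

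A union bound over cubes now shows that for $u\ge1$, except with probability $Ce^{-cu}$,
$$W_u(x+B)\le Cu(1+|x|)\quad\text{for all }x. \tag{2}$$

Let $q_v(y)$ be the probability, in the current network, that a node born at $y$ raises $w_v$. Define the *clock* of $v$ by $\tau_v(t_v)=0$ and
$$\tau_v'(t)=w_v^{-1}\int q_v(y)\,dy .$$

**Lemma 2.** *There is $\theta>0$ such that for each $u\ge1$, except with probability $Ce^{-cu}$, all nodes $v$ in $B$ satisfy*
$$\big|\tau_v(t)-\tau_v(s)-\beta\log(t/s)\big|\le C(u/s)^\theta\qquad\text{for all } t\ge s\ge\max(u,t_v).$$

Jordan [4] used a Lyapunov function for the weight distribution on a fixed space. The one below is localized, so that no constant depends on the volume.

*Proof.* We may assume that $u$ is large.

*Step 1: attachment probabilities.* Let $\varphi(x)\propto e^{-|x|}$ with $\int\varphi=1$. Let $\mu$ be the measure with mass $\mu_v=w_v/\sigma t$ at each $x_v$. At a point $y$ put
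$$\pi_v=\mu_v\varphi(y-x_v),\quad \pi_*=\max_v\pi_v,\quad D=\sum_v\pi_v,\quad p_v=\frac{\pi_v}{D},\quad \Delta_v=\frac{q_v}{m}-p_v .$$
Let $D^-(y)$ be the sum $(a/\sigma t)\sum_v\varphi(y-x_v)$ with its $m$ largest terms removed. Call $y$ *good* if $D^-(y)\ge z:=(1-\beta)/2$, and *bad* otherwise. Since $a/\sigma=2z$, the Poisson Chernoff bound gives $P(y\text{ bad})\le Ce^{-ct}$.

At every draw the available $\pi_v$ add up to at least $\max(D^-,D-m\pi_*)$. Once the initial clique is complete, we thus have
$$1-(1-p_v)^m\le q_v\le \frac{m\pi_v}{\max(D^-,\,D-m\pi_*)} . \tag{3}$$
At good points this gives
$$q_v\le C\pi_v,\qquad \Delta_v\ge-mp_v^2,\qquad |\Delta_v|\le C\pi_v\min(1,\pi_*),\qquad \sum_v\Delta_v=0. \tag{4}$$

*Step 2: the entropy.* Tile the torus by cells of side $h\le1$, and let $\omega(x)$ be the mean density of $\mu$ in the cell of $x$. Let $\psi(x)=e^{-\lambda|\bar x|}$, where $\bar x$ is the center of that cell and $\lambda\le1/4$. Until $\lambda$ is fixed, constants do not depend on it. We have $\varphi*\psi\le C\psi$ and
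$$\varphi(x-y)\,|\psi(x)-\psi(y)|\le C\lambda\,e^{-|x-y|/2}\min\{\psi(x),\psi(y)\}. \tag{5}$$

Define a convex function $U$ by $U(1)=0$ and $U'(\omega)=1-1/\max(\omega,z)$, and put $G(\omega)=(\omega-1)U'(\omega)$. Then $U'$ and $U''$ are bounded and $U\le G$. Both $U$ and $G$ are comparable to $\min\{|\omega-1|,(\omega-1)^2\}$. In particular,
$$\omega\le2+CG(\omega),\qquad \pi_*\le Ch^d+C\,\varphi*G(\omega), \tag{6}$$
where the second bound uses $\mu_v\le h^d\omega(x_v)$. Set
$$H=\int\psi\,U(\omega),\qquad A=\int\psi\,G(\omega),\qquad V=\psi\,U'(\omega),$$
$$\mathcal E=\int_{\rm bad}\sum_v(q_v+\pi_v)\psi(x_v)\,dy+\int\psi\,1_{\omega<z} .$$

By translation invariance, the first term of $\mathcal E$ has mean at most $E[1_{\rm bad}(m+D)]\int\psi$. Lemma 1 gives $ED^2\le C$ for $t\ge1$. Counting the nodes of a cell gives $P(\omega<z)\le e^{-cth^d}$. Hence
$$E\,\mathcal E\le Ce^{-cth^d}\int\psi\qquad(t\ge1). \tag{7}$$

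*Step 3: the drift.* Between births, $\partial_t\omega=-\omega/t$. A birth adds weight $a$ at $y$ and weight $1$ at each target. By Taylor's formula, the generator $\mathcal L$ of the process satisfies
$$t\,\mathcal LH\le-(1-\beta)A+\beta J+\frac{CI}{th^d}, \tag{8}$$
where
$$J=\int\sum_v\Big(\frac{q_v}m-\pi_v\Big)V(x_v)\,dy,\qquad I=\int\Big[\psi(y)+\sum_vq_v\psi(x_v)\Big]dy .$$
Here we used $\int\sum_v\pi_vV(x_v)\,dy=\int V\omega$. By (4) and (6), $I\le C\int\psi+CA+\mathcal E$.

Bad points contribute at most $C\mathcal E$ to $J$. At a good point $\xi=1/D-1$ is bounded, and the integrand of $J$ is
$$\xi\,\varphi*(V\mu)+\sum_v\Delta_vV(x_v). \tag{9}$$

Consider the first term of (9). Across a cell, $\varphi$ changes by a factor $e^{O(h)}$. Therefore $\varphi*(V\mu)=\varphi*(V\omega)+O(h)\,\varphi*(\psi\omega)$ and $D=(1+O(h))\,\varphi*\omega$. Moreover $V\omega=\psi(\omega-1)+\psi\,(1-\omega/z)_+$. It follows that
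$$\xi\,\varphi*(V\mu)\le\psi\,\xi(D-1)+|\xi|\int\varphi(x-y)\,|\psi(x)-\psi(y)|\,|\omega(x)-1|\,dx+Ch\big[\varphi*(\psi\omega)+\psi\,\varphi*\omega\big]+C\varphi*(\psi1_{\omega<z}).$$
Now $\xi(D-1)=-D\xi^2\le-z\xi^2$. Since $\xi$ is bounded, we also have $|\xi||\omega-1|\le C[\xi^2+G(\omega)]$. By (5) and (6), the integral of the first term over good points is at most
$$(C\lambda-z)\int_{\rm good}\psi\,\xi^2+C(\lambda+h)A+Ch\int\psi+C\mathcal E .$$

In the second term of (9), first replace $\psi(x_v)$ by $\psi(y)$. By (4) and $p_v\le Ch^d\omega(x_v)$, the result is
$$-\psi(y)\sum_v\frac{\Delta_v}{\max(\omega(x_v),z)}\le m\psi(y)\sum_v\frac{p_v^2}{\omega(x_v)}\le Ch^d\psi(y).$$
By (4) and (5), the error made in this replacement is at most
$$C\lambda\min(1,\pi_*)\int e^{-|x-y|/2}\min\{\psi(x),\psi(y)\}\,\omega(x)\,dx .$$
Using the two bounds in (6) in turn, its integral over $y$ is at most $C\lambda A+C\lambda\int\psi\pi_*\le C\lambda A+Ch\int\psi$.

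Insert these estimates in (8) and fix $\lambda$ small. Put $\kappa=(1-\beta)/4$. There is $h_0\in(0,1/2]$ such that
$$t\,\mathcal LH\le-2\kappa A+Ch+C\mathcal E\qquad\text{whenever } h\le h_0,\ \ th^{d+1}\ge1. \tag{10}$$

*Step 4: concentration.* Let $T=2^ju$ with $j\ge1$. Choose $h$ with $L/h$ an integer, between one half and one times $h_0(u/T)^{1/(d+3)}$. Then $Th^{d+3}\ge cu$, so (10) holds for $hT\le t\le T$.

Put $X_t=(t/T)^\kappa H_t$ and $\nu=h^2T$. The jumps of $H$ are bounded by $C/t$, and their squares accumulate at rate at most $CI/t^2$. We also have $\nu/t\le h$ and $H\le A$. After decreasing $h_0$ if necessary, we obtain
$$e^{-\nu X}\mathcal Le^{\nu X}\le\frac\nu t\Big(\frac tT\Big)^\kappa\big[-\kappa A+Ch+C\mathcal E+ChI\big]\le\frac{C\nu}t\Big(\frac tT\Big)^\kappa(h+\mathcal E).$$
Apply the maximal inequality to the corresponding positive supermartingale. Except with probability $e^{-\nu h}$,
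$$\sup_{hT\le t\le T}X_t\le h^\kappa H_{hT}+Ch+C\int_{hT}^T\mathcal E\,\frac{dt}t .$$
By (2), $H_{hT}\le C$ except with probability $Ce^{-chT}$. By (7) and Markov's inequality, the integral is at most $h$ except with probability $Ch^{-1}e^{-cu/h^2}$. Altogether, except with probability $Ce^{-cu/h}$,
$$H_t\le Ch^\kappa\qquad(T/2\le t\le T). \tag{11}$$

*Step 5: the clocks.* We have $t\tau_v'/\beta=\int q_v/(m\mu_v)\,dy$. At good points the integrand is $\varphi(y-x_v)[1+\xi+O(\pi_*)]$ by (4), and $|\xi|+\pi_*\le Ch+C\varphi*|\omega-1|$. At bad points we use (3). Since $\varphi*\varphi\le C\psi$, every $v$ in $B$ satisfies
$$|t\tau_v'/\beta-1|\le Ch+C\int\psi\,|\omega-1|+C\mathcal E'\le C\big(h+H+\sqrt H+\mathcal E'\big).$$
Here $\mathcal E'=\int_{\rm bad}\varphi\,(1+1/D^-)$, and $1/D^-$ is read as zero while there are at most $m$ nodes.

If $r$ is the distance from $y$ to its $(m+1)$th nearest node, then $1/D^-\le Cte^r$ and $P(s<r<\infty)\le Ce^{-cts^d}$. Cauchy–Schwarz gives $E\mathcal E'\le Ce^{-ct}$ for large $t$. Together with (11) and Markov's inequality, this shows that
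$$\int_{\max(T/2,\,t_v)}^T|\tau_v'-\beta/t|\,dt\le Ch^{\kappa/2}$$
for all $v$ born in $B$ before $T$, except with probability $Ce^{-cu/h}$. Summing over $j$ proves the lemma with $\theta=\kappa/(2d+6)$. ∎

The third lemma is a stabilization property in the spirit of Ref. [12]. Early nodes make arbitrarily long links, but they choose their targets by distance alone, and this stops the influence of distant regions.

**Lemma 3.** *Fix $n$. The networks on two tori can be coupled so that, with probability tending to one as both sides tend to infinity, the nodes of $B$, their neighbors, and all links of these nodes coincide.*

*Proof.* In this proof constants may depend on $n$. Let $R$ be one tenth of the smaller side, and let $\mathbb B(r)$ be the centered ball of radius $r$. Use the same births in $\mathbb B(R)$ for both systems. With $\epsilon=1/(10d)$ and $\Lambda=\log^2R$, put
$$R'=R^{1-2\epsilon},\quad t_0=R^{-d(1-\epsilon)},\quad t_1=R^{-d(1-3\epsilon)},\quad \rho(t)=2\Lambda(1+t^{-1/d}).$$
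Each of the following has probability tending to one in each system.

(i) No node is born in $\mathbb B(R')$ before $t_0$, or in $B$ before $t_1$.

(ii) Every node born at a point $y$ and a time $t\in[t_0,n]$ has $m+1$ predecessors within distance $\rho(t)/2$ if $|y|\le R/2$, and within distance $|y|/2$ otherwise. This follows from Poisson tails and a union bound.

(iii) No three distinct nodes born in $\mathbb B(R)$ before $t_1$ have positions with $\big||x-y|-|x-y'|\big|\le\Lambda$. Indeed, the mean number of such triples is $O(R^{9d\epsilon}\Lambda/R)$.

(iv) $W_n(\mathbb B(r))\le r^{d+1}$ for all $r\ge R$. This follows from $EW_n(\mathbb B(r))\le Cr^d$ and Markov's inequality at dyadic radii.

Suppose that (ii) and (iv) hold up to the current time $t\ge t_0$. A newcomer in $\mathbb B(R/2)$ chooses a target farther than its $m$th nearest predecessor by more than $\Lambda$ with probability at most $CR^{d+1}e^{-\Lambda}$. A newcomer at $y\notin\mathbb B(R/2)$ links to $\mathbb B(R')$ with probability at most $CR^{d+1}e^{-|y|/3}$. The sum of these bounds over all newcomers has mean $o(1)$, so we may exclude both events.

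Then all links received by $\mathbb B(R')$ come from newcomers born in $\mathbb B(R/2)$ after $t_0$. Such a newcomer, born at $t$, makes links of length at most $\rho(t)$. If $t\le t_1$, it links to its $m$ nearest predecessors, by (iii). Whenever it sees the same weights within distance $\rho(t)$ in both systems, we couple its draws to agree. Conditioned to stay within this distance the draws have the same law, so the total failure probability is again $o(1)$.

Call such a newcomer *discordant* if its targets differ in the two systems. Discordant nodes are born after $t_1$. A discordant node in $\mathbb B(R'/2)$ sees a differing weight. There is therefore an earlier discordant node, born at some time $t'$, within distance $2\rho(t')$ of it.

Starting from a discordant node in $\mathbb B(R'/4)$, we obtain a time-ordered chain that leaves $\mathbb B(R'/2)$. It has at least $cR^\epsilon/\Lambda$ members. So $M=\lceil R^{\epsilon/2}\rceil$ consecutive members are born in one of $O(\log R)$ dyadic intervals $[s,2s]$. Since $s\rho(s)^d\le C\Lambda^d$, the mean number of such sequences of births is at most
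$$CR^d\log R\;(C\Lambda^d)^M/M!\ \to0 .$$
Thus, with probability tending to one, no node of $\mathbb B(R'/4)$ is discordant. By (i), the neighbors of nodes of $B$ lie within distance $\rho(t_1)=o(R')$ of $B$. Each link of these nodes is made either before $t_1$ or by a node of $\mathbb B(R'/4)$, so it is the same in both systems. ∎

*Proof of Theorem 1.* We use the classical comparison with a Yule process [13]. The weight $w_v$ jumps by one at rate $w_v\tau_v'$. Given the past at a time $s\ge t_v$, we can therefore write $w_v(t)=Y(\tau_v(t)-\tau_v(s))$, where $Y$ starts from $w=w_v(s)$ and jumps by one at rate $Y$. No independence between nodes will be needed.

The variable $Y(\tau)-w$ is Poisson, with mean $(e^\tau-1)$ times a Gamma variable of shape $w$. Equivalently, $E\,s^{Y(\tau)}=[ps/(1-(1-p)s)]^w$ with $p=e^{-\tau}$. This gives
$$P_w\big(Y(\tau)\ge y\big)\le2^w\exp(-ye^{-\tau}/2), \tag{12}$$
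$$P_a\big(Y(\tau)\ge k+\delta\big)\ge c\exp(-Cke^{-\tau})\qquad(\tau\ge1), \tag{13}$$
$$E_w\exp\big(\vartheta e^{-\tau}Y(\tau)\big)\le\exp\big(w\vartheta+Cw\vartheta^2\big)\qquad(|\vartheta|\le1/4). \tag{14}$$
For (12), take $s=1/(1-p/2)$. For (13), require the Poisson mean to exceed $2k$. For (14), expand to second order at $w=1$ and use (12).

By translation invariance, $nF(k)$ is the mean number of nodes in $B$ with $w_v(n)\ge k+\delta$. By Cauchy–Schwarz, the nodes born before a time $s\ge1$ contribute at most $Cse^{-cu}$ on the exceptional events of (2) and Lemma 2.

*Upper bound in (a).* If $k\ge K(1+n)$, count nodes in $B_b$. Lemma 1 and Cauchy–Schwarz give $F(k)\le Ce^{-ck}$, which suffices. If $n\le1$ the remaining $k$ are bounded. So let $n\ge1$ and $k\le2Kn$, and put $u=\max(1,\varepsilon\zeta^{1/(1-\beta)})$. For small $\varepsilon$ we have $u\le n$.

By (2), the nodes born in $B$ before $u$ have weight at most $Cu$ at time $u$. By Lemma 2 and (12), they contribute at most
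$$Cue^{-cu}+u\,2^{Cu}e^{-c\zeta u^\beta}\le Ce^{-cu}.$$
The last inequality holds for small $\varepsilon$, because $\zeta u^\beta=\varepsilon^{\beta-1}u$ when $u>1$.

For the nodes born in $[s,2s]$, apply Lemma 2 with $s$ in place of $u$. They contribute at most
$$Cs\big(e^{-cs}+e^{-c\zeta s^\beta}\big). \tag{15}$$
Sum over $s=2^ju$, using $\zeta u^\beta\ge c\Psi$. This gives $nF(k)\le C\zeta^{-1/\beta}e^{-c\Psi}$, and $\zeta^{-1/\beta}=nk^{-1/\beta}$.

*Lower bound in (a) for $k_0\le k\le\varepsilon n$.* Take $s=K\max(\zeta^{-1/\beta},\zeta^{1/(1-\beta)})$ and put $\Psi_1=\max(1,\Psi)$. Then $\zeta s^\beta=K^\beta\Psi_1$ and $s\ge K\Psi_1$. Given $K$, the ratio $s/n$ is small if $k_0$ is large and $\varepsilon$ is small. By Lemma 2 with $u=s$, the clocks of the nodes born in $B$ before $s$ reach at least $\beta\log(n/s)-C\ge1$. Hence (13) gives
$$nF(k)\ge s\big(c\,e^{-CK^\beta\Psi_1}-C\,e^{-cK\Psi_1}\big).$$
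Since $\beta<1$, the first term dominates for a large fixed $K$. As $s\ge nk^{-1/\beta}$, the bound follows.

*Lower bound in (a) for $\max(k_0,\varepsilon n)\le k\le c\log N$.* Put $M=\lceil Kk\rceil$ and $s=2^{-M}k^{-d}\min(n,1)$. Consider the $M$ windows $[t,2t]$ with $t=2^js$ and $0\le j<M$, and put $\rho=t^{-1/d}$. For small $c$ we have $\rho\le L/2$.

Let $v$ be born in $B$ before $s$. With probability bounded below, exactly one other node is born within distance $\rho$ of $v$ before $2t$, and this birth occurs after $t$ and within distance $\rho/3$. Apply (2) with $u=C\log(1/s)$, so that its exceptional event contributes at most $s^2$ to the count. While the weights obey (2), the odds against this newcomer choosing $v$ are at most $Cue^{-\rho/4}$. This is below $1$ for large $k_0$.

In each window, the mean number of these nodes $v$ that receive a link is thus at least $c_1s$, with $c_1$ independent of $K$. Their mean total number is $s$, and each succeeds in at most $M$ windows. So the mean number that succeed in at least $c_1M/2$ windows is at least $c_1s/2$. Taking $K=2/c_1$ gives $F(k)\ge cs/n\ge ce^{-Ck}$, and here $\Psi\ge ck$.

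The values $k<k_0$ follow by monotonicity in $k$, after decreasing the constant in the range of validity.

*Part (b).* Put $s_*=\zeta^{-1/\beta}\to\infty$; then $nF_0(k)$ is of order $s_*$. Nodes born before $\sqrt{s_*}$ contribute $o(s_*)$. For those born in $[s,2s]$ with $s=2^j\sqrt{s_*}$, apply Lemma 2 with $u=\sqrt s$. The exceptional events contribute $o(1)$ in total, and all clock errors are at most $\varepsilon=Cs_*^{-\theta/4}$. Up to $o(s_*)$, the quantity $nF(k)$ therefore lies between the two integrals
$$\int_0^nP_a\Big(Y\big([\beta\log(n/s)\pm\varepsilon]_+\big)\ge k+\delta\Big)\,ds .$$
For $\varepsilon=0$, the process $Y$ is stopped at an exponential time of rate $1/\beta$, and the integral equals
$$n\prod_{j=m}^{k-1}\frac{j+\delta}{j+\delta+1/\beta}=nF_0(k).$$
Rescaling $s$ shows that the shift $\pm\varepsilon$ changes it by a factor between $e^{-\varepsilon/\beta}$ and $e^{\varepsilon/\beta}$.

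*Part (c).* Let $\Phi_{L,t}(\zeta)$ be the mean number of nodes in $B$ with $w_v(t)\ge\zeta t^\beta$. Fix $0<\zeta<\zeta'$. We claim that as $T\to\infty$, uniformly in $L$ and in $n\ge T$,
$$\Phi_{L,n}(\zeta')\le\Phi_{L,T}(\zeta)+o(1),\qquad \Phi_{L,T}(\zeta')\le\Phi_{L,n}(\zeta)+o(1). \tag{16}$$
Nodes born after $T$ contribute $o(1)$, by (15). For the others, Lemma 2 with $u=\sqrt T$ shows that the clock advances by $\beta\log(n/T)+O(T^{-\theta/2})$ between times $T$ and $n$. By (14), outside the exceptional event, the ratio $w_v(t)/t^\beta$ lies on opposite sides of $(\zeta,\zeta')$ at these two times with probability at most $e^{-c'T^\beta}$, where $c'$ depends on $\zeta$ and $\zeta'$. There are on average $T$ such nodes, so (16) follows.

By Lemma 3, $\Phi_{L,T}$ converges pointwise as $L\to\infty$ at fixed $T$. Let $\Phi^+$ and $\Phi^-$ be the upper and lower limits of $\Phi_{L,n}$ as $n$ and $L$ tend to infinity jointly. Apply (16) twice, through a point between $\zeta$ and $\zeta'$, and then let $T\to\infty$. This gives $\Phi^+(\zeta')\le\Phi^-(\zeta)$. Hence $\Phi^+=\Phi^-$ at every continuity point of the nonincreasing function $\Phi^+$. Set $f(\zeta)=\zeta^{1/\beta}\Phi^+(\zeta)$. Its bounds follow from (a), and its limit at zero from (b). ∎

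Theorem 1 also holds with exactly $N$ nodes. The number of nodes of degree at least $k$ increases as the network grows. Except with probability $Ce^{-c\varepsilon^2N}$, it lies between its values in the Poisson networks of mean sizes $(1\pm\varepsilon)N$. Letting $\varepsilon\to0$ after the other limits gives (b) and (c), and $\varepsilon=1/2$ gives the lower bound in (a). The upper bound follows because a Poisson network of mean size $N$ has at least $N$ nodes with probability bounded below.

***Clustering coefficient and assortativity.*** Ref. [1] found that the data for these two quantities collapse when plotted against $n$. This collapse is exact in large systems.

Let $\mathcal C$ be the mean sum of the local clustering coefficients, divided by $N$; nodes of degree below two count as zero. Give each pair $(k,k')$ a probability proportional to the mean number of oriented links with these end degrees, and let $\mathcal A$ be the Pearson coefficient of this law.

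**Theorem 2.** *For each $n>0$, the quantities $F(k)$, $\mathcal C$ and $\mathcal A$ converge as $\eta\to0$ with $N\eta^d=n$ fixed.*

*Proof.* By translation invariance, $nF(k)$ and $n\mathcal C$ are mean sums over the nodes of $B$. So is the density of oriented links with given end degrees $(k,k')$. In each case the summands are bounded and are determined by the neighborhoods coupled in Lemma 3. These quantities are therefore Cauchy as $L\to\infty$.

Both marginals of the law of $(k,k')$ equal the size-biased degree law. At fixed $n$, the upper bound in (1) gives this law an exponential tail, uniformly in $L$. Its first, second and mixed moments thus converge. By the lower bound in (1), the limiting degree law has unbounded support, so the variance in the denominator of $\mathcal A$ has a positive limit. ∎

***Diameter.*** For $n\ll1$, Ref. [1] compares the network to a lattice and proposes that the mean shortest path is $\ell\sim N^\alpha$. However, the first nodes are far apart and must still link to one another. These links make the network a small world, even when the nodes are not uniformly distributed.

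**Theorem 3.** *Take any $N\ge m+1$ points in $\mathbb R^d$ or in a torus of any side. Activate them in uniformly random order and link them by the rule above. For every $r_c>0$ and $s\ge0$,*
$$P\big(\mathrm{diameter}>C\log N+2s\big)\le e^{-s},$$
*where the diameter is the largest graph distance and $C$ depends only on $d,m,\delta$.*

The proof combines backwards analysis [14] with a version of Stone's cone argument [15] for the exponential kernel.

*Proof.* Rescale so that $r_c=1$. Let $S$ be a set of at least $m+2$ points. For $y\in S$, let $\Sigma(y)$ be the sum of $e^{-|y-v|}$ over $v\in S\setminus\{y\}$, with its $m$ largest terms removed. For $v\ne y$ put
$$Q(y,v)=\min\{1,\ e^{-|y-v|}/\Sigma(y)\}.$$
If $y$ is activated last, it links to $v$ with probability at most $(m/a)\,w_vQ(y,v)$, whatever the current weights. We claim that
$$\sum_vQ(y,v)\le m+1,\qquad \sum_yQ(y,v)\le C. \tag{17}$$
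The first bound is immediate.

For the second, put $v$ at the origin. On a torus, represent the points in the fundamental cube centered at $v$. This preserves distances to $v$ and can only increase the other distances, so it suffices to treat $\mathbb R^d$. Tile space by unit cubes. In a cube containing $j\ge2(m+1)$ points, each point has $\Sigma(y)\ge cj$. Such a cube at distance $r$ contributes at most $Ce^{-r}$, which is summable over cubes.

Divide the remaining points among at most $C$ cones with apex $v$ and angular diameter at most $1/2$. In one cone, list the points $y_1,y_2,\dots$ by increasing distance $r_l=|y_l|$. Each cube holds a bounded number of them, so $r_l\ge cl^{1/d}-C$. For $l'<l$,
$$|y_l-y_{l'}|\le(r_l-r_{l'})+r_{l'}/2=r_l-r_{l'}/2 .$$
When $l>m+1$, at least one of $y_{l-1},\dots,y_{l-m-1}$ survives in $\Sigma(y_l)$. Hence $Q(y_l,v)\le\exp(-r_{l-m-1}/2)$. This is summable, which proves (17).

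Give the initial nodes depth $g_v=0$, and give each later node the depth of its first target plus one. Let $Z_i$ be the supremum of $E[w_ve^{g_v}]$, in the completed network, over all sets $S$ of $i$ points and all $v\in S$. Then $Z_{m+1}=a$.

The last point $y$ is uniform in $S$. Given $y$, the network before its arrival follows the same model on $S\setminus\{y\}$. Separating the cases $y\ne v$ and $y=v$, and using (17), we find
$$E[w_ve^{g_v}]\le\frac{Z_{i-1}}i\Big[\sum_{y\ne v}\Big(1+\frac maQ(y,v)\Big)+em\sum_{v'\ne v}Q(v,v')\Big]\le\Big(1+\frac Ci\Big)Z_{i-1}.$$
Therefore $Z_N\le aN^C$, and $E\sum_ve^{g_v}\le N^{C+1}$. The diameter is at most $2\max_vg_v+1$, so Markov's inequality completes the proof. ∎

For uniform points and bounded $n$, Eq. (1) shows that all degrees are $O(\log N)$ with probability tending to one. Counting the nodes within a given graph distance then gives $\ell\ge c\log N/\log\log N$. Thus $\ell=(\log N)^{1+o(1)}$ throughout the regime in which a power of $N$ was proposed.

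In summary, the density is the control parameter of the crossover, as conjectured in Ref. [1], and the degree distribution has a scaling limit. Its exponents are $\gamma=3+\delta/m$ and $\beta=m/(2m+\delta)$ in every dimension, and its cut-off is a compressed exponential of index $1/(1-\beta)$. A short interaction range removes the large hubs but keeps the diameter at most logarithmic. We have not obtained closed forms for $f$, $\mathcal C(n)$ or $\mathcal A(n)$, and the positive maximum of the assortativity seen in Ref. [1] remains to be proved.
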